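# EXACT CONDITIONS FOR CONSISTENCY OF CROSS VALIDATION IN COMPARING REGRESSION PROCEDURES

Claude

*Autonomous unpublished manuscript*

Cross validation (CV) is known to identify the better of two regression procedures when the evaluation sample is large enough and certain norms of the estimation errors are under control. For a single data splitting, we replace these sufficient conditions by a necessary and sufficient one, which assumes nothing about the procedures. It follows that the requirement on the evaluation size in Yang (2007) is necessary for every pair of procedures, provided the noise is nondegenerate.

For CV that averages over an arbitrary collection of splittings, we find the effective evaluation size and show that it is optimal in the worst case. For linear smoothers it can be of the order of the whole sample, however small the folds are. We also examine Yang's conjecture that averaging and voting are consistent in the same situations. It is true for a bounded number of random splittings. It fails in both directions when that number tends to infinity, and when all splittings are used.

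**1. Introduction.** When CV is used to find the best candidate, much depends on how the data are divided. Write $n_1$ for the estimation size and $n_2$ for the evaluation size. For linear models, Shao [13] found that consistent selection calls for $n_2/n_1\to\infty$. Yang [15] studied two arbitrary procedures, the worse of which has $L_2$ error of order $q$ at sample size $n_1$. He proved that a single splitting is consistent if

$$n_2M^{-4}\to\infty\quad\text{and}\quad n_2q^2/(1+A)^2\to\infty, \tag{1.1}$$

where $A$ bounds the sup-norms of the estimation errors and $M$ bounds the ratios of their $L_4$ and $L_2$ norms. He extended this to voting over many splittings, verified necessity in one parametric example, and conjectured that averaging over splittings is generally consistent exactly when voting is.

Zhang and Yang [17] applied this theory to the choice among model selection procedures. Wager [14] and Lei [9] gave short treatments of $r$-fold CV. The strongest general result we know of is that of Zhang, Ding and Yang [16]. They removed the sup-norm condition, and allowed weighted losses and a vanishing gap between the candidates. Their conditions are again sufficient ones, they retain the $L_4$ assumption, and they cover averaging only for a bounded number of splittings.

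This paper characterizes consistency for a single splitting (Theorem 1) and translates the characterization into conditions on the estimators (Theorem 2). For any collection of splittings, we prove consistency of averaging (Theorem 3) and give matching negative results (Theorem 4). Theorem 5 settles the conjecture in its literal form.

Several tools have earlier sources. Kesten and Maller [7] characterized when a random walk is positive with probability tending to one, and Hahn and Klass [4] gave two-sided bounds for the tails of arbitrary i.i.d. sums through a truncated exponential bound. The inequality behind Theorem 1 is a two-moment relative of their results, proved here directly with a truncation level in the style of Pruitt [12]. Bounding the variance of CV by stability goes back to Devroye and Wagner [3], and our Lemma 2 is a variant of the arguments in [1, 8]. Our oscillating counterexamples adapt the parity constructions of that literature (see Kearns and Ron [6]). For lower bounds on CV as an estimator of risk, see [11]. For loss efficiency of delete-1 CV with fixed design, see Li [10].

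Section 2 introduces notation and Section 3 states the consistency results. Section 4 compares voting with averaging, and Section 5 concludes. The longer proofs are in Section 6.

**2. Problem setup.** We observe i.i.d. pairs $(X_i,Y_i)$, $1\le i\le n$, with

$$Y_i=f(X_i)+\varepsilon_i,\qquad E(\varepsilon_i\mid X_i)=0.$$

Their law may depend on $n$, provided the constants in the conditions below do not. Let $(X,Y)$ be a further independent copy, with error $\varepsilon$, and let $\|\cdot\|_r$ be the $L_r(P_X)$ norm.

Procedures $\delta_1,\delta_2$ are applied to the estimation data $Z^1$, consisting of $n_1$ observations, and give $\widehat f_1,\widehat f_2$. Assume that $g_j=f-\widehat f_j$ is square integrable, and put

$$h=g_2-g_1,\qquad u=g_2^2-g_1^2,\qquad \Delta=\|g_2\|_2^2-\|g_1\|_2^2.$$

The difference of the prediction errors at $(X,Y)$ is

$$D=(Y-\widehat f_2(X))^2-(Y-\widehat f_1(X))^2=u(X)+2\varepsilon h(X).$$

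Let $T$ be the average of this difference over the remaining $n_2=n-n_1$ observations. We write $P_*$ and $E_*$ for probability and expectation given $Z^1$.

The procedure that ought to be selected is labeled $\delta_1$. CV with a single splitting is *consistent* if $P(T>0)\to1$. Thus ties count as failures. All limits are taken as $n\to\infty$.

**3. Consistency of cross validation.**

3.1. *Definitions and conditions.* For random variables $U_n$, write $U_n\succ0$ if

$$\lim_{c\downarrow0}\limsup_n P(U_n<c)=0.$$

Let $q=q_{n_1}$ be a bounded positive sequence. Conditions 0–3 correspond to those of [15].

CONDITION 0. $E(\varepsilon^2\mid X)\le\sigma^2$ almost surely.

CONDITION 1. $\|g_j\|_\infty=O_p(A)$ for $j=1,2$, where $A=A_{n_1}$.

CONDITION 2. $\|g_2\|_2=O_p(q)$ and $\Delta/q^2\succ0$.

CONDITION 3. $\|g_j\|_4=O_p(M\|g_j\|_2)$ for $j=1,2$, where $M=M_{n_1}$.

In the terminology of [15], Condition 2 says that $\delta_1$ is asymptotically better and that $\delta_2$ has exact rate $q$. It implies $\|g_1\|_2=O_p(q)$. We use two further conditions.

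CONDITION 4 (*Nondegenerate noise*). For some $a>0$, both $P(\varepsilon\ge a\mid X)$ and $P(\varepsilon\le-a\mid X)$ are at least $a$ almost surely.

This holds whenever $\varepsilon$ is independent of $X$ and has a fixed nondegenerate law.

CONDITION 5 (*Lindeberg condition*). For $j=1,2$,

$$\int\min\Big\{\frac{g_j^4}{n_2q^4},\frac{g_j^2}{q^2}\Big\}\,dP_X\to0\quad\text{in probability.}$$

Condition 5 holds if $n_2\to\infty$ and the variables $g_j(X)^2/q^2$ are uniformly integrable. It also holds if, for some $r\in(2,4]$,

$$\|g_j\|_r=o_p(n_2^{1/2-1/r}q),\qquad j=1,2, \tag{3.1}$$

because $\min(y^2/n_2,y)\le y^{r/2}n_2^{1-r/2}$ for $y\ge0$. Under Condition 2, the case $r=4$ of (3.1) follows from Condition 3 with $n_2M^{-4}\to\infty$. Since $\|g\|_4^4\le\|g\|_\infty^2\|g\|_2^2$, it also follows from Condition 1 with $n_2q^2/A^2\to\infty$.

3.2. *The main theorem.* Let $[y]_t=\max(-t,\min(y,t))$, and define

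$$\kappa_n=1\wedge\inf_t\left\{n_2P_*(D<-t)+\frac{E_*[D]_t^2}{n_2(E_*[D]_t)^2}\right\}.$$

The infimum is over those $t>0$ with $E_*[D]_t>0$, and it is infinite if there are none. It may be restricted to rational $t$, so $\kappa_n$ is measurable. The first term is the expected number of evaluation points that are very unfavorable to $\delta_1$. The second is a noise-to-signal ratio after truncation.

THEOREM 1. *For any two procedures and any distribution of the data, $P_*(T\le0)\le\kappa_n$. On the event $\{n_2\kappa_n\ge192\}$,*

$$P_*(T\le0)\ge\tfrac14\exp\{-(64/\kappa_n)^3\}.$$

*Consequently, when $n_2\to\infty$, CV with a single splitting is consistent if and only if $\kappa_n\to0$ in probability.*

None of Conditions 0–5 is used. Nor is the form of $D$, so the theorem applies equally to weighted and nonquadratic losses. For squared error there are more explicit bounds. On $\{\Delta>0\}$, put

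$$\Lambda=\int\min\Big\{\frac{u^2}{n_2\Delta^2},\frac{|u|}{\Delta}\Big\}\,dP_X .$$

THEOREM 2. *Assume Condition 0.*

(i) *On $\{\Delta>0\}$,*

$$E_*\Big|\frac T\Delta-1\Big|\le\Lambda^{1/2}+2\Lambda+\frac{2\sigma\|h\|_2}{n_2^{1/2}\Delta}. \tag{3.2}$$

*Hence CV is consistent if $P(\Delta>0)\to1$ and, in probability, $\Lambda\to0$ and $n_2\Delta^2/\|h\|_2^2\to\infty$.*

(ii) *Under Condition 4, $\kappa_n\ge c/(1+n_2\|g_1+g_2\|_2^2)$, where $c>0$ depends only on $a$ and $\sigma$. Hence, when $n_2\to\infty$, CV can be consistent only if $n_2\|g_1+g_2\|_2^2\to\infty$ in probability.*

COROLLARY 1. *Assume Conditions 0 and 2, and let $n_2\to\infty$. Consider the requirement*

$$n_2q^2\to\infty. \tag{3.3}$$

*Under Condition 4, it is necessary for consistency. Under Condition 5, or under Condition 1 with $A=O(1)$, it is sufficient.*

PROOF. Necessity follows from Theorem 2(ii), since $\|g_1+g_2\|_2=O_p(q)$. For sufficiency, note that (3.3) and $A=O(1)$ imply Condition 5. We have $|u|\le\max(g_1^2,g_2^2)$. So on $\{\Delta\ge cq^2\}$, with $c\le1$, $\Lambda$ is at most $c^{-2}$ times the sum of the two integrals in Condition 5. Also $\|h\|_2=O_p(q)$. Hence the right side of (3.2) tends to zero in probability. □

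REMARKS. 1. Corollary 1 contains Theorem 1 of [15] and shows that either of its two norm conditions makes the other superfluous. The errors in [15] need not be identically distributed, but neither does the proof of (3.2) require this. Both norm conditions can fail in ordinary problems. In a fixed linear model with covariates having only second moments and a nonsingular second moment matrix, $g_j(x)=b_j^{\top}x$ with $|b_j|=O_p(q)$. Condition 5 then follows from $n_2\to\infty$ by dominated convergence, although $\|g_j\|_4$ may be infinite.

2. In the unweighted case, Theorem 1 of [16] assumes Condition 3, $\|g_2\|_2/q\succ0$, and $P(\|g_2\|_2\ge(1+c_n)\|g_1\|_2)\to1$. It requires $n_2c_n^2M^{-4}\to\infty$ and $n_2c_n^2q^2\to\infty$. For $c_n\le1$ the gap assumption gives $\Delta\ge c_n\|g_2\|_2^2/2$. Therefore $\Lambda=O_p(M^4/(n_2c_n^2))$ and $n_2\Delta^2/\|h\|_2^2\ge n_2c_n^2\|g_2\|_2^2/16$, and Theorem 2(i) applies.

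3. For unbounded estimators, (3.3) alone is not enough. Take normal errors, $n_1=n_2$, $g_1\equiv q/2$ and $g_2=q\sqrt{n_2}\,1_H$, where $P_X(H)=1/n_2$. With probability tending to $1/e$, no evaluation point falls in $H$. Given this event, $T<0$ with probability at least $1/2$.

3.3. *Multiple splittings.* From now on the procedures are symmetric in their data. A *scheme* is a list of evaluation sets $B_1,\dots,B_K$ of size $n_2$, either fixed or drawn independently of the data. Let $T_k$ be the statistic $T$ for the $k$th splitting, and put

$$\overline T=\frac1K\sum_kT_k,\qquad V=\frac1K\sum_k1\{T_k>0\}.$$

Averaging (CV-a) is consistent if $P(\overline T>0)\to1$, and voting (CV-v) is consistent if $P(V>1/2)\to1$. *Multifold CV* uses all sets of size $n_2$. *Repeated learning-testing* (RLT) draws $K$ such sets independently and uniformly.

Since $EV=P(T>0)$, voting is consistent whenever a single splitting is, as observed in [15]. Averaging needs a separate analysis, which involves two quantities. The first describes the scheme. Let

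$$\alpha_i=\frac{\#\{k:i\in B_k\}}{Kn_2},\qquad \frac1N=E\sum_{i=1}^n\alpha_i^2 .$$

Then $\sum_i\alpha_i=1$ and $n_2\le N\le n$. For multifold CV and for $r$-fold CV, $N=n$. For RLT, $1/N=1/(Kn_2)+(K-1)/(Kn)$.

The second quantity is the sensitivity of the comparison to one response in the estimation data:

$$\gamma=q^{-2}E\,\mathrm{Var}\{h(X)\mid X,X_1,\dots,X_{n_1},\varepsilon_2,\dots,\varepsilon_{n_1}\}.$$

Define the *effective evaluation size* $N_*$ by

$$\frac1{N_*}=\frac1N+\min\Big(\gamma,\frac1{n_2}\Big). \tag{3.4}$$

Always $N_*\ge n_2/2$. Finally, call the procedures *weakly stable* if replacing one estimation observation by an independent copy changes each $\widehat f_j(X)$ by $o_p(q)$. No rate beyond this is required.

THEOREM 3. *Under Conditions 0 and 2, CV-a with any scheme is consistent in each of the following cases.*

(i) *Condition 5 holds, $n_2q^2\to\infty$, and $\|g_1\|_2^2/q^2$ is uniformly integrable.*

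(ii) *The variables $g_j(X)^2/q^2$, $j=1,2$, are uniformly integrable, either $n_2\to\infty$ or the procedures are weakly stable, and*

$$N_*q^2\to\infty. \tag{3.5}$$

Part (i) extends the theorem of [15] to averaging over any number of splittings. It adds one assumption, on the better procedure only, and Section 4 shows that this assumption cannot be omitted. Part (ii) goes below the threshold (3.3), which by Corollary 1 a single splitting cannot do.

Call a procedure a *linear smoother* if its output is an affine function of the responses, with coefficients that depend on the design in any way.

COROLLARY 2. *For two linear smoothers, (3.5) may be replaced by $Nq^2\to\infty$ in Theorem 3(ii). For multifold and $r$-fold CV, this reads $nq_{n_1}^2\to\infty$.*

PROOF. Write $h(X)=a_0+\sum_{i\le n_1}a_i\varepsilon_i$, where the $a_i$ are functions of the covariates. By orthogonality and symmetry, $n_1\gamma q^2\le Eh(X)^2=O(q^2)$. So $\min(\gamma,1/n_2)=O(1/\max(n_1,n_2))=O(1/N)$. □

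For example, if $q_m=m^{-2/5}$, then (1.1) needs $n_2/n^{4/5}\to\infty$. Corollary 2 needs only $n_2\to\infty$, and under weak stability it includes delete-1 CV. If $q_m=m^{-1/2}$, it gives the familiar requirement $n_2/n_1\to\infty$.

Weak stability cannot be omitted when $n_2=1$. Let $f=0$, $X$ be uniform on $[0,1]$, $\widehat f_1=q/2$, and

$$\widehat f_2(x)=\sqrt2\,q\cos\Big(2\pi\Big(x+\sum_{i\le n_1}X_i\Big)\Big).$$

If $nq^2\to\infty$, delete-1 CV has $\overline T/q^2=2\cos^2(2\pi\sum_{i\le n}X_i)-1/4+o_p(1)$. This is negative with nonvanishing probability.

3.4. *Can a better scheme weaken these requirements?* In the worst case it cannot.

THEOREM 4. *Let $f=0$ and let the errors be standard normal and independent of $X$. Fix any sequence of nonrandom schemes with $n_1\to\infty$, and any sequences $0<q_m\to0$ and $\overline\gamma_m\ge0$.*

(i) *Suppose (3.5) fails when $\gamma$ is replaced by $\overline\gamma_{n_1}$. Then CV-a is inconsistent for some weakly stable pair of procedures with $\gamma\le\overline\gamma_{n_1}$.*

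(ii) *Suppose (3.3) fails. Then CV-v is inconsistent for some pair of procedures.*

*In both parts the pair satisfies Condition 2 and $\|g_j\|_\infty=\|g_j\|_2\le3q$.*

Thus, for each scheme, rate and bound on the sensitivity, (3.5) is necessary and sufficient for CV-a to be consistent for all pairs meeting the other assumptions of Theorem 3(ii). Taking $\overline\gamma_m=1$ shows that, without control of the sensitivity, no scheme improves on (3.3) by either averaging or voting.

**4. Voting versus averaging.** The conjecture in Section 3.3 of [15] is that if one of CV-a and CV-v is consistent, so is the other.

THEOREM 5. (i) *For RLT with bounded $K$, and for any two procedures, consistency of CV-a, of CV-v and of a single splitting are equivalent.*

(ii) *Consider multifold CV, or RLT with any prescribed $K=K_n\to\infty$. There is an example in which only CV-a is consistent, and another in which only CV-v is. Both have a fixed data distribution and $\min(n_1,n_2)\to\infty$, and both satisfy Conditions 0–4 with $A=M=1$.*

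The first example compares the sample mean with a shrunken mean. In it, the three forms of CV have three different thresholds.

PROPOSITION 1. *Let the $Y_i$ be standard exponential and independent of the $X_i$, so that $f=1$. At sample size $m$, let $\delta_1$ return the sample mean and $\delta_2$ return $1-\lambda_m$ times the sample mean, where $0<\lambda_m\to0$ and $m\lambda_m^2\to\infty$. Let $n_2\to\infty$, $n_2=o(n)$ and $\lambda=\lambda_{n_1}$. Then:*

(a) *A single splitting is consistent if and only if $n_2\lambda^2\to\infty$.*

(b) *Multifold CV-a is consistent.*

(c) *Multifold CV-v is consistent if $\liminf n_2\lambda>2/3$. If $\limsup n_2\lambda<2/3$, then $P(V<1/2)\to1$.*

We use the following published facts. A U-statistic of degree $m$ based on $n$ observations has variance at most $m/n$ times the variance of its kernel (Hoeffding [5]). The median of a gamma variable $\Gamma_m$ with shape $m$ and unit scale is $m-1/3+O(1/m)$ (Choi [2]).

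PROOF OF PROPOSITION 1. We have $g_1/\lambda\to0$ and $g_2/\lambda\to1$ in mean square. So Condition 2 holds with $q=\lambda$, and $g_j^2/q^2$ is uniformly integrable. Corollaries 1 and 2 give (a) and (b).

For (c), let $\overline Y_B$, $\overline Y_S$ and $\overline Y$ be the means of the evaluation part, the estimation part and the whole sample. Then

$$T=\lambda\overline Y_S\{2\overline Y_B-(2-\lambda)\overline Y_S\}.$$

Since $n_1\overline Y_S=n\overline Y-n_2\overline Y_B$, we have $T>0$ if and only if

$$\overline Y_B>\frac{1-\lambda/2}{1-\lambda n_2/(2n)}\,\overline Y=1-(1+o_p(1))\frac\lambda2 .$$

The threshold on the right is the same for all splittings. For fixed $b>0$, let $V_b$ be the fraction of evaluation sets with $\overline Y_B>1-b\lambda/2$. For $b<1<b'$, we have $V_b\le V\le V_{b'}$ with probability tending to one. Each $V_b$ is a U-statistic of degree $n_2$, with

$$\mathrm{Var}\,V_b\le n_2/n,\qquad EV_b=P(\Gamma_{n_2}>n_2-bn_2\lambda/2).$$

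The median of $\Gamma_{n_2}$ exceeds $n_2-bn_2\lambda/2$ by $d=bn_2\lambda/2-1/3+o(1)$. By Stirling's formula, the density of $\Gamma_{n_2}$ is at least a constant multiple of $n_2^{-1/2}$ within $2\sqrt{n_2}$ of $n_2$. So $EV_b-1/2$ has the sign of $d$, and its absolute value is at least $c\min(1,|d|/\sqrt{n_2})$.

If $\liminf n_2\lambda>2/3$, choose $b<1$ so that eventually $d\ge c'n_2\lambda$ for some $c'>0$. If $\limsup n_2\lambda<2/3$, choose $b>1$ so that eventually $d\le-c'n_2\lambda$. In both cases

$$|EV_b-1/2|\ge c''\min(1,\sqrt{n_2}\,\lambda).$$

This is of larger order than $(n_2/n)^{1/2}$, because $n_2=o(n)$ and $n\lambda^2\to\infty$. Chebyshev's inequality proves (c). □

PROOF OF THEOREM 5. (i) Given the data, the $T_k$ are i.i.d. Let $\pi$ be the conditional probability that $T_1\le0$, so that $E\pi=P(T\le0)$. Both rules fail if all $T_k\le0$, and both succeed if all $T_k>0$. Their failure probabilities therefore lie between $E\pi^K\ge(E\pi)^K$ and $KE\pi$.

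(ii) Put $L_m=m$ for multifold CV and $L_m=\min(m,\inf_{n\ge m}K_n)$ for RLT. This sequence is nondecreasing and tends to infinity.

*Only averaging is consistent.* In Proposition 1, take $\lambda_m=L_m^{-1/3}$ and $n_2=\lceil L_{\lceil n/2\rceil}^{1/6}\rceil$. Then $n_2\lambda\to0$. Also $N\ge L_n/2$ and $\lambda^2\ge L_n^{-2/3}$, so CV-a is consistent by Corollary 2. By Proposition 1(c), with probability tending to one, fewer than half of all possible splittings favor $\delta_1$. On that event multifold CV-v fails, and the RLT version succeeds with conditional probability at most $1/2$.

*Only voting is consistent.* Let $f=0$ with standard normal errors, and put $p_m=L_m^{-1/2}$. At sample size $m$, let $\delta_2$ return the sample mean $\overline Y_S$. Let $\delta_1$ test $f=0$ against $f=1$ at level $p_m$, rejecting for large $\overline Y_S$. It returns $1$ on rejection and $\overline Y_S/2$ otherwise. Take $n_1=\lceil\sqrt n\rceil$.

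With probability tending to one, $\Delta=3\overline Y_S^2/4$. So Condition 2 holds with $q=n_1^{-1/2}$, and (1.1) holds. A single splitting is thus consistent, and so is CV-v.

Put $p=p_{n_1}\ge n_1^{-1/2}$, and let $\widehat p$ be the fraction of splittings in which the test rejects. Its mean is $p$. Its variance is at most $pn_1/n$ for multifold CV and $p(n_1/n+1/K)$ for RLT. Both bounds are $o(p^2)$, so $\widehat p/p\to1$ in probability.

Now consider the three terms of $\overline T$. The average of $\widehat f_1^2$ over the splittings is at least $\widehat p$. The average of $\widehat f_2^2$ is $O_p(1/n_1)=o_p(p)$. The average of $\varepsilon h$ has second moment at most $Eh^2/n_2=O(p/n_2)=o(p^2)$. Hence $\overline T\le-p(1+o_p(1))$, and CV-a selects $\delta_2$ with probability tending to one. □

**5. Concluding remarks.** For a single splitting, Theorem 1 decides consistency for every pair of procedures. By Theorem 5(i), it also does so for a bounded number of random splittings. With many splittings, the gain from averaging is governed by the sensitivity of the estimators to individual responses. Voting and averaging can then disagree for two reasons. Voting is affected by skewness of the errors, while averaging is affected by rare large losses.

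With many splittings, our optimality statements are worst-case ones, and we do not give a criterion for each individual pair. We have also located the threshold for voting between linear smoothers only in the setting of Proposition 1.

**6. Proofs.**

6.1. *Proof of Theorem 1.* Condition on $Z^1$ and drop the asterisks. Write $m=n_2$ and $\kappa=\kappa_n$, and let $D_1,\dots,D_m$ be the i.i.d. differences on the evaluation set. If no $D_i$ is below $-t$, then $\sum D_i\ge\sum[D_i]_t$. A union bound and Chebyshev's inequality give the upper bound.

For the lower bound, put $L=64/\kappa$, so that $L\ge64$ and $m\ge3L$. If $mP(D\ne0)\le L$, then $P(T=0)\ge(1-L/m)^m\ge e^{-2L}$, which suffices. Otherwise consider

$$F(t)=m\{t^{-2}E[D]_t^2+t^{-1}|E[D]_t|\}.$$

This function is continuous and tends to zero at infinity, and $\liminf_{t\downarrow0}F(t)\ge mP(D\ne0)>L$. Choose $t$ with $F(t)=L$, and put

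$$W=[D]_t/t,\qquad\mu=mEW,\qquad v=mEW^2,\qquad b=mP(D<-t).$$

Then $|\mu|+v=L$.

If $\mu\le L/4$, set $\theta=0$; in this case $\mu-v\le-L/2$. If $\mu>L/4$, then $v/\mu^2\le16/L=\kappa/4$, and the definition of $\kappa$ forces $b\ge3\kappa/4$; in this case set $\theta=2L/b$. In both cases

$$\theta b\le2L,\qquad\theta\le L^2/24,\qquad\mu-v-\theta b\le-L/2 .$$

Define

$$\psi=1-W+\theta1\{D<-t\}.$$

This variable is nonnegative and vanishes on $\{D\ge t\}$. Its mean $z=1+(\theta b-\mu)/m$ lies in $[2/3,2]$. Moreover,

$$mE\psi W=\mu-v-\theta b\le-L/2,\qquad mE\psi W^2\le2v+\theta b\le4L,$$

$$mE(\psi-1)^2\le2v+2\theta^2b\le2L+L^3/6 .$$

The last bound gives $E(\psi/z)^2\le1+L^3/m$.

Let $Q$ be the law under which the $D_i$ are i.i.d. with density $\psi/z$ relative to their original law. Under $Q$, the sum $\sum W_i$ has mean at most $-L/(2z)$ and variance at most $4L/z$. Hence

$$Q\Big(\sum W_i>0\Big)\le16z/L\le1/2.$$

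Also, $Q$-almost surely $D_i<t$, so that $D_i\le tW_i$. Thus $Q(T\le0)\ge1/2$. By the Cauchy–Schwarz inequality,

$$\tfrac14\le Q(T\le0)^2\le P(T\le0)\,(1+L^3/m)^m\le P(T\le0)\,e^{L^3}.$$

This proves the lower bound.

Finally, remove the conditioning. If $\kappa_n\to0$ in probability, then $P(T\le0)\le E\kappa_n\to0$. If not, there is an $\eta>0$ with $P(\kappa_n\ge\eta)\ge\eta$ along a subsequence. Once $n_2\eta\ge192$, we have $P(T\le0)\ge(\eta/4)\exp\{-(64/\eta)^3\}$ along that subsequence. □

6.2. *Proof of Theorem 2.* We again condition on $Z^1$.

(i) Put $\xi_i=u(X_i)/(n_2\Delta)$ for the evaluation points. Then $E\sum\xi_i=1$ and $n_2E\min(\xi_i^2,|\xi_i|)=\Lambda$. Split $\xi_i$ according to whether $|\xi_i|\le1$. The centered sum of the small parts has variance at most $\Lambda$, and the centered sum of the large parts has absolute mean at most $2\Lambda$. The remaining term of $T$ is the average of $2\varepsilon_ih(X_i)$, which has second moment at most $4\sigma^2\|h\|_2^2/n_2$. This proves (3.2). The consistency statement follows from $P_*(T\le0)\le1\wedge E_*|T/\Delta-1|$ on $\{\Delta>0\}$.

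(ii) Write $s=g_1+g_2$, so that $D=h(X)\{s(X)+2\varepsilon\}$. Fix $t$ with $E[D]_t>0$, and put

$$p=P(D<-t),\quad w^2=E[D]_t^2,\quad G=\{|s|\le a\},\quad H=G\cap\{a|h|\le t\}.$$

Given $X=x\in G$, Condition 4 shows that $D\le-a|h(x)|$ with probability at least $a$. Applying this on $H$ and on $G\setminus H$ gives

$$w^2\ge a^3\|h1_H\|_2^2,\qquad P_X(H^c)\le\|s\|_2^2/a^2+p/a .$$

We also have $E\{D^21_H(X)\}\le(a^2+4\sigma^2)\|h1_H\|_2^2$. On $H$, use the inequality $[D]_t\le D+|D|1\{D<-t\}$. Three applications of the Cauchy–Schwarz inequality yield

$$E[D]_t\le wP_X(H^c)^{1/2}+\|h1_H\|_2\|s\|_2+(a^2+4\sigma^2)^{1/2}\|h1_H\|_2\,p^{1/2}\le Cw(\|s\|_2^2+p)^{1/2},$$

where $C\ge1$ depends only on $a$ and $\sigma$. The expression in the definition of $\kappa_n$ is therefore at least

$$n_2p+\frac{1}{C^2(n_2\|s\|_2^2+n_2p)}.$$

Considering $n_2p\ge1$ and $n_2p<1$ separately proves the bound with $c=C^{-2}$. The last assertion follows from Theorem 1. □

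6.3. *Proof of Theorem 3.* We need two lemmas.

LEMMA 1. *Suppose that $U_n\succ0$ and $EU_n^-\to0$. Then any average $\overline U_n$ of copies of $U_n$, however dependent, satisfies $\overline U_n\succ0$.*

PROOF. By Markov's inequality, with probability at least $1-2P(U_n<c)$, half or more of the copies are at least $c$. On that event, $\overline U_n$ is at least $c/2$ minus the average of the negative parts. That average tends to zero in mean. □

For the second lemma, let $\Pi_j$ integrate out the $j$th observation. Alternatively, let $\Pi_j$ integrate out only $\varepsilon_j$, given $X_j$. With either choice, $\Pi_1,\dots,\Pi_n$ are commuting orthogonal projections on the square integrable functions of the data. Put $\nabla_j=I-\Pi_j$.

LEMMA 2. *Let $\zeta_{ki}$, $i\in B_k$, satisfy $\Pi_i\zeta_{ki}=0$ and $E\zeta_{ki}^2\le v^2$. Suppose that $\nabla_j\zeta_{ki}=0$ for $j\in B_k\setminus\{i\}$, and that $E(\nabla_j\zeta_{ki})^2\le b^2$ for $j\notin B_k$. Then*

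$$E\Big(\frac1{Kn_2}\sum_k\sum_{i\in B_k}\zeta_{ki}\Big)^2\le\min\Big(\frac{v^2}{n_2},\frac{v^2}N+b^2\Big).$$

*For a random scheme, the hypotheses are understood conditionally on the scheme.*

PROOF. Condition on the scheme. For each $k$ the $\zeta_{ki}$ are orthogonal, so the first bound follows by convexity.

For the second, put $G_i=(Kn_2)^{-1}\sum_{k:i\in B_k}\zeta_{ki}$. By Minkowski's inequality, $EG_i^2\le\alpha_i^2v^2$, and $E(\nabla_jG_i)^2\le\alpha_i^2b^2$ for $j\ne i$. Since $G_i=\nabla_iG_i$ and the projections commute, for $i\ne j$ we have

$$EG_iG_j=E(\nabla_iG_i)(\nabla_jG_j)=E(\nabla_jG_i)(\nabla_iG_j)\le\alpha_i\alpha_jb^2 .$$

Sum over $i$ and $j$, use $\sum\alpha_i=1$, and average over the scheme. □

*Case* (i). The proof of Corollary 1 shows that $E_*|T/\Delta-1|\to0$ in probability. Hence $T/q^2\succ0$. Also $E_*T^-=o_p(q^2)$, because $T^-\le|T-\Delta|$ on $\{\Delta>0\}$ and $\Delta=O_p(q^2)$.

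Let $x_j$ and $y_j$ be the averages of $g_j(X_i)^2$ and $\varepsilon_ig_j(X_i)$ over the evaluation set. Then $T=(x_2+2y_2)-(x_1+2y_1)$. From $2|y_j|\le x_j+y_j^2/x_j$, with $0/0=0$, we get

$$T^-\le2x_1+y_1^2/x_1+y_2^2/x_2.$$

Conditioning on the evaluation covariates shows that $E_*(y_j^2/x_j)\le\sigma^2/n_2$. Thus

$$E_*T^-\le2\|g_1\|_2^2+2\sigma^2/n_2.$$

So $E_*T^-/q^2$ is uniformly integrable, and $ET^-=o(q^2)$. Lemma 1 gives $\overline T/q^2\succ0$.

*Case* (ii). Let a subscript $k$ refer to the $k$th splitting. Write $\overline T=\overline\Delta+R_X+2R_\varepsilon$, where $\overline\Delta=K^{-1}\sum_k\Delta_k$ and

$$R_X=\frac1{Kn_2}\sum_k\sum_{i\in B_k}\{u_k(X_i)-\Delta_k\},\qquad R_\varepsilon=\frac1{Kn_2}\sum_k\sum_{i\in B_k}\varepsilon_ih_k(X_i).$$

The variable $\Delta^-/q^2$ tends to zero in probability. It is dominated by $E_*g_1(X)^2/q^2$, which is uniformly integrable. Lemma 1 therefore gives $\overline\Delta/q^2\succ0$. It remains to show that both remainders are $o_p(q^2)$.

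For $R_\varepsilon$, apply Lemma 2 with the projections that integrate out the errors only. We may take $v^2=\sigma^2Eh(X)^2=O(q^2)$ and $b^2=\sigma^2\gamma q^2$. This gives $ER_\varepsilon^2=O(q^2/N_*)=o(q^4)$.

For $R_X$, fix $L>0$ and put $\phi_k=[u_k/q^2]_L$. Let $R_X^L$ be the average of

$$\zeta_{ki}=\phi_k(X_i)-\int\phi_k\,dP_X.$$

By uniform integrability, $E|R_X/q^2-R_X^L|\to0$ as $L\to\infty$, uniformly in $n$. Apply Lemma 2 with the projections that integrate out whole observations, and with $v=L$. If $n_2\to\infty$, the first bound gives $R_X^L\to0$ in mean square.

Under weak stability, let $\phi'$ denote $\phi$ after one estimation observation has been replaced. We may take $b^2=E\{\phi(X)-\phi'(X)\}^2$. Since $g_j(X)=O_p(q)$, the replacement changes $u(X)$ by $o_p(q^2)$, and $b\to0$ by bounded convergence. Moreover $N\ge N_*\to\infty$, because $q$ is bounded. The second bound gives $R_X^L\to0$ in mean square.

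In either case, letting $n\to\infty$ and then $L\to\infty$ gives $R_X=o_p(q^2)$. □

6.4. *Proof of Theorem 4.* Take $\widehat f_1=0$. Write $\Sigma_S$, $\Sigma_B$ and $\Sigma$ for the sums of the responses over the estimation part, the evaluation part and the whole sample. The estimator $\widehat f_2$ will be constant in $x$, so that

$$T=\widehat f_2^{\,2}-2\widehat f_2\Sigma_B/n_2.$$

It involves a frequency $\omega$, which we specify along a subsequence on which the relevant requirement fails. We thin the subsequence so that $n_1$ is strictly increasing. Then $\omega$ is a function of the estimation size, and at all other estimation sizes we set $\omega=0$.

(i) Put $\omega_0^2=\min(\overline\gamma_{n_1},1/n_2,q^2)$ and $\tau^2=1/N+\omega_0^2$. By hypothesis, $q\le L\tau$ along a subsequence, for some $L\ge1$. Let $\omega=\omega_0$ if $\omega_0^2\ge1/N$, and $\omega=0$ otherwise. Define

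$$\widehat f_2=cq\{2+\cos(\omega\Sigma_S)\},\qquad c=1/(100L).$$

Condition 2 holds. Since the cosine is Lipschitz, $\gamma\le\omega^2\le\overline\gamma_{n_1}$, and weak stability follows from $\omega\le q\to0$.

Let $R$ be the average over the splittings of $\{2+\cos(\omega\Sigma_S)\}\Sigma_B/n_2$. Then

$$\overline T\le9c^2q^2-2cqR.$$

We have $ER=0$, and Lemma 2 gives $ER^2\le9/N+\omega^2\le9\tau^2$.

We claim that $E|R|\ge\tau/5$. If $\omega=0$, then $R\sim N(0,9/N)$ and $\tau^2\le2/N$, so the claim holds. Otherwise $\tau\le\sqrt2\,\omega$, and for every splitting

$$E\{n_2^{-1}\Sigma_B\sin(\omega\Sigma)\mid\Sigma_S\}=\omega e^{-n_2\omega^2/2}\cos(\omega\Sigma_S).$$

Now $E\cos(\omega\Sigma_S)\ge0$, $E\cos^2(\omega\Sigma_S)\ge1/2$ and $n_2\omega^2\le1$. Since $\Sigma$ does not depend on the splitting,

$$E|R|\ge E\{R\sin(\omega\Sigma)\}\ge\omega e^{-1/2}/2\ge\tau/5 .$$

It follows that

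$$\tau/10\le ER^+\le\tau/20+3\tau P(R>\tau/20)^{1/2}.$$

Thus $P(R>\tau/20)\ge1/3600$. On that event, $\overline T\le cq\tau(9cL-1/10)<0$.

(ii) Along a subsequence, $q\sqrt{n_2}\le L$ for some $L\ge1$. Put $\omega=n_2^{-1/2}$, $\eta=\operatorname{sgn}\cos(\omega\Sigma_S)$ and $\widehat f_2=cq\eta$, with $c$ to be chosen. The variable $Z=\omega\Sigma_B$ is standard normal and independent of $\Sigma_S$. Let $\beta=E\sin|Z|$, which is positive because the normal density is decreasing on $(0,\infty)$.

The sign of $T$ is that of $cq\sqrt{n_2}/2-\eta Z$. It differs from $-\eta\operatorname{sgn}Z$ with probability at most $cL/4$. Also,

$$E[\eta\operatorname{sgn}Z\,\{1+\sin(\omega\Sigma)\}]=\beta E|\cos(\omega\Sigma_S)|\ge\beta/2 .$$

Take $c=\beta/(4L)$ and average over the splittings. Since $0\le1+\sin(\omega\Sigma)\le2$, we obtain

$$-2P(V<1/2)\le E[(2V-1)\{1+\sin(\omega\Sigma)\}]\le-\beta/2+cL=-\beta/4 .$$

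Hence $P(V<1/2)\ge\beta/8$ along the subsequence. □
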